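\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\lam}{\lambda_{\mathbb Q}}
\newcommand{\Lam}{\Lambda_{\mathbb Q}}
\newcommand{\itin}{\operatorname{itin}}
\newcommand{\Imp}{\mathcal I}
\newcommand{\vis}{\mathcal S^{vis}_d}
\newcommand{\ol}{\overline}
\newcommand{\claim}[1]{\par\smallskip\noindent\textit{#1}}

\begin{document}

\title[Rational laminations and critical portraits]{Rational laminations and critical portraits:\\ a short proof of Kiwi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $f$ be a monic polynomial of degree $d\ge2$ with connected Julia set. Every external ray of $f$ with rational angle lands. Calling two rational angles equivalent when their rays land together, one obtains the \emph{rational lamination} $\lam(f)$. In his thesis \cite{K97}, Kiwi determined which equivalence relations come in this way from polynomials whose cycles are all repelling. The purpose of this paper is to give a short proof of his result.

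The answer is phrased in terms of Fisher's critical portraits \cite{F}. A critical portrait $\Theta$ divides the circle into $d$ parts, and itineraries under multiplication by $d$ then generate an equivalence relation $\Lam(\Theta)$ in $\QZ$. The portrait has \emph{aperiodic kneading} if none of its own angles has a periodic itinerary. Precise definitions are in Section~\ref{s:pre}.

\begin{introtheorem}[{\cite[Theorem 3]{K97}}]\label{t:main}
An equivalence relation $\lambda$ in $\QZ$ equals $\lam(f)$ for some polynomial $f$ with connected Julia set and all cycles repelling if and only if it equals $\Lam(\Theta)$ for some critical portrait $\Theta$ with aperiodic kneading. In that case, only finitely many critical portraits $\Theta$ satisfy $\Lam(\Theta)=\lambda$.
\end{introtheorem}

The polynomial is found by approaching the connectedness locus from the shift locus in the direction $\Theta$. The possible limits form the \emph{impression} $\Imp(\Theta)$. We prove Kiwi's description of these limits as well.

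\begin{introtheorem}[{\cite[Theorem 4]{K97}}]\label{t:imp}
Let $f\in\Imp(\Theta)$. If $\Theta$ has aperiodic kneading, then every cycle of $f$ is repelling and $\lam(f)=\Lam(\Theta)$. Otherwise $f$ has a non-repelling cycle.
\end{introtheorem}

The proof in \cite{K97} has three substantial parts. A sharp bound on the number of rays at a wandering point gives the finiteness. A puzzle argument, using thickening and the straightening theorem, separates periodic points from the rest of the Julia set. Finally, parabolic cycles are excluded from $\Imp(\Theta)$ by a second puzzle argument inside the shift locus, a semiconjugacy to a circle covering, and hyperbolic estimates for Hausdorff limits of rays. Kiwi developed this material further in \cite{K01,K02,K04,K05}. He also pointed out that the existence statement can be deduced from \cite{BFH}, which rests on Thurston's characterization of postcritically finite maps. None of these tools is used below.

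We replace the second and third parts by one pigeonhole lemma. Around any periodic point we build a puzzle piece that an iterate maps over itself with a stable degree $k$. Suppose that $k\ge2$ and that the piece contains $k$ fixed rays. Then two of the rays land together, and only fixed angles between them stay in the piece forever. If all cycles are repelling, the $k$ fixed points of the piece supply $k$ rays that violate the first conclusion. If $f$ lies in the impression of a portrait with aperiodic kneading, $k$ periodic itineraries supply $k$ rays that violate the second. So $k=1$ in both cases. In particular, all kinds of non-repelling cycles are excluded at once. For the finiteness, a non-sharp bound obtained by counting the leaves of a tree is enough.

Several ideas are borrowed. Playing $k$ fixed points against $k-1$ fixed rays goes back to Goldberg and Milnor \cite{GM}, and Kiwi applies it to a puzzle piece of stable degree. Related results on fibers and invariant continua are proved by other methods in \cite{S}, \cite[\S7.5]{BFMOT} and \cite{BOT}. The tree count is a stripped-down form of the growing trees of Blokh and Levin \cite{BL}. Lemmas~\ref{l:exist}, \ref{l:vis} and~\ref{l:limit} follow arguments of \cite{K97}, and are proved again here. What we add is the choice of the piece (Lemma~\ref{l:piece}), the direct proof of the pigeonhole lemma (Lemma~\ref{l:pigeon}), and its use on the limit polynomial itself (Proposition~\ref{p:rep}).

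The paper is organized as follows. Section~\ref{s:pre} contains the definitions and the three classical results on polynomial rays that we quote. Section~\ref{s:puz} is about puzzle pieces. In Section~\ref{s:port} we find the portraits that generate a given lamination, and in Section~\ref{s:wan} we show that they are finite in number. Section~\ref{s:imp} treats impressions and concludes both proofs.

\section{Preliminaries}\label{s:pre}

The degree $d$ is fixed and all polynomials are monic. We write $\T=\mathbb R/\mathbb Z$ and $m(t)=dt$. Exponents on maps denote iterates, and ``preperiodic'' includes periodic.

\subsection{Critical portraits}
A set $A\subset\T$ \emph{separates} two angles if they lie in different components of $\T\setminus A$. Two disjoint sets are \emph{unlinked} if neither separates two points of the other. The \emph{holes} of a finite set are the components of its complement.

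\begin{definition}
A \textbf{critical portrait} is a family $\Theta=\{\Theta_1,\dots,\Theta_r\}$ of pairwise unlinked finite subsets of $\T$ such that $|\Theta_i|\ge2$, each $m(\Theta_i)$ is a single angle, and $\sum(|\Theta_i|-1)=d-1$. We put $\Theta^\cup=\bigcup\Theta_i$. Two angles outside $\Theta^\cup$ belong to the same \textbf{$\Theta$-class} if no $\Theta_i$ separates them.
\end{definition}

The convex hulls of the $\Theta_i$ cut the disk into $d$ regions, so there are $d$ classes $L_1,\dots,L_d$. The one-sided \emph{itineraries} of an angle $t$ are the sequences $\itin^\pm(t)=(j_0,j_1,\dots)$ such that, for each $n$, we have $m^n(t\pm\varepsilon)\in L_{j_n}$ for all small $\varepsilon>0$. They coincide if the orbit of $t$ avoids $\Theta^\cup$.

\begin{definition}
The equivalence relation $\Lam(\Theta)$ in $\QZ$ is generated by the pairs of rational angles that have a one-sided itinerary in common. The portrait $\Theta$ has \textbf{aperiodic kneading} if no angle of $\Theta^\cup$ has a periodic one-sided itinerary.
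\end{definition}

The \emph{cylinder} of a word $w=(j_0,\dots,j_{n-1})$ is
\[
L_w=\{t: m^i(t)\in L_{j_i}\text{ for }0\le i<n\}.
\]

\begin{lemma}\label{l:cyl}
The cylinders of length $n$ are pairwise unlinked finite unions of open arcs. The map $m^n$ sends each of them injectively, preserving cyclic order, onto the complement of a finite set. Moreover, $m$ is injective and order preserving on $L_j\cup\{\theta\}$ for each $\theta\in\partial L_j$.
\end{lemma}

\begin{proof}
Each component of $\T\setminus L_j$ is a closed arc with both ends in one $\Theta_i$. Collapsing these arcs gives a circle, on which $m$ induces an orientation preserving covering of $\T$. The $d$ degrees add up to $d$, so these coverings are homeomorphisms. This settles the case $n=1$ and the last assertion. The rest follows by induction from $L_{jw}=L_j\cap m^{-1}(L_w)$.
\end{proof}

\subsection{Rays}
We denote by $K$ the filled Julia set of $f$, by $G$ its Green function, and by $R^t$ the external ray of angle $t$. The \emph{type} $A(x)$ of a point is the set of angles of the rays landing at $x$. The first result that we quote is standard; see \cite[\S\S13, 18]{M}.

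\begin{theorem}[Landing]\label{t:land}
A polynomial has finitely many non-repelling cycles. If $K$ is connected, every rational ray lands, and the landing points are exactly the points that eventually map to a repelling or parabolic cycle. The type of such a point $x$ is finite and consists of rational angles. These angles are periodic if and only if $x$ is periodic.
\end{theorem}

For an arbitrary polynomial $h$, an \emph{external radius} is a gradient line of the Green function $G_h$, followed down from infinity until it terminates at a critical point of $G_h$. If it meets no such point, it is a \emph{smooth ray}. The next result is due to Douady and Hubbard \cite{DH}; see also \cite[Appendix B]{GM}.

\begin{theorem}[Stability]\label{t:stab}
Suppose that $f$ has connected Julia set, and that a rational ray of $f$ lands at a point $x$ whose forward orbit contains no critical point and ends in a repelling cycle. Then, for all $h$ near $f$, the ray of $h$ with the same angle is smooth and lands at the analytic continuation of $x$.
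\end{theorem}

\subsection{Impressions}
The \emph{visible shift locus} $\vis$ consists of the monic centered polynomials $h$ such that every critical point $c$ escapes, exactly $\deg_c h$ external radii terminate at $c$, and $h(c)$ lies on an external radius. The angles of these radii, grouped by critical point, form a critical portrait $\Theta(h)$.

A sequence of portraits $\Theta^{(n)}$ \emph{converges} to $\Theta$ if each compact subset of a $\Theta$-class lies in a $\Theta^{(n)}$-class for all large $n$. This is convergence in Kiwi's compact-unlinked topology. The \emph{impression} $\Imp(\Theta)$ is the set of polynomials with connected Julia set that are limits of sequences $h_n\in\vis$ with $\Theta(h_n)\to\Theta$.

\begin{theorem}[Goldberg, Branner--Hubbard]\label{t:gold}
For every critical portrait $\Theta$ there are $h_n\in\vis$ with $\Theta(h_n)=\Theta$ that converge to a polynomial with connected Julia set. In particular, $\Imp(\Theta)\ne\emptyset$.
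\end{theorem}

Indeed, Goldberg \cite[Proposition 3.8]{G} constructs one $h\in\vis$ with $\Theta(h)=\Theta$. The stretching deformation of \cite{BH} keeps all angles and multiplies the escape rates by any positive factor. The escape rate is continuous, and monic centered polynomials with bounded critical escape rates form a bounded set \cite{BH}. So we may let the factor tend to $0$ and pass to a subsequence.

\section{Puzzles and Fixed Rays}\label{s:puz}

In this section $f$ is any polynomial with connected Julia set. We cut the plane along rational rays, always reserving the right to ignore finitely many grand orbits.

\begin{definition}
An \textbf{exceptional set} is a finite union $Z$ of grand orbits that contains all critical points and all non-repelling cycles. A \textbf{vertex off $Z$} is a preperiodic point $x\notin Z$ at which at least two rays land.
\end{definition}

Images and preimages of vertices off $Z$ are again vertices off $Z$. A vertex $x$ and its rays cut the plane into open \emph{sectors}. We say that $x$ \emph{separates} two points or rays if they lie in different sectors. The main result of the section is the following.

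\begin{proposition}[Separation]\label{p:sep}
Suppose that all cycles of $f$ are repelling. Let $y$ be preperiodic and let $Z$ be exceptional. Then each point of $K\setminus\{y\}$, and each ray that does not land at $y$, is separated from $y$ by a vertex off $Z$.
\end{proposition}

A finite set $Y$ of vertices, together with their rays, cuts the plane into simply connected \emph{$Y$-pieces}. Two points off these cuts lie in the same piece if and only if no vertex of $Y$ separates them. Each $f^{-1}(Y)$-piece maps properly onto a $Y$-piece, with degree one more than the number of critical points it contains, counted with multiplicity. The part of a piece where $G<\rho$ is a Jordan domain, called a \emph{truncated} piece. Its boundary consists of equipotential arcs, ray segments and vertices.

\begin{lemma}\label{l:arg}
Let a polynomial $F$ map a Jordan domain $U$ properly, with degree $k$, onto a Jordan domain $U'\supset U$. If $F$ has no fixed point on $\partial U$, then it has $k$ fixed points in $U$, counted with multiplicity. In any case it has one in $\ol U$.
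\end{lemma}

\begin{proof}
Let $H_\tau$ be a homotopy from the identity of $\ol{U'}$ to a constant, with values in $U'$ for $\tau>0$. Since $F(\partial U)\subset\partial U'$, no $F-H_\tau$ vanishes on $\partial U$. The argument principle finishes the proof.
\end{proof}

We now choose a piece with no fixed point on its boundary and no rotation at the fixed points inside.

\begin{lemma}[Stable piece]\label{l:piece}
Let $z$ be a periodic point and $Z_0$ an exceptional set. There are an iterate $F=f^p$ fixing $z$, an integer $k\ge1$, and a finite set $Y\supset F(Y)$ of vertices off $Z_0$, disjoint from the grand orbit of $z$, with the following properties. Let $P_n$ be the $F^{-n}(Y)$-piece containing $z$, and let $U_n=P_n\cap\{G<d^{-np}\}$. Then:
\begin{itemize}
\item[(a)] $F:U_{n+1}\to U_n$ has degree $k$ for all $n\ge0$.
\item[(b)] No fixed point of $F$ lies in $Y$, and hence none lies on $\partial U_1$.
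\item[(c)] Every periodic ray that lands in $Z_0$, or at a fixed point of $F$ in $U_1$, is fixed by $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g=f^q$ fix $z$. For an exceptional set $Z\supset Z_0\cup\{z\}$, let $C(Z)$ be the set of critical points of $g$ that some vertex off $Z$ separates from $z$. Choose $Z$ so that $C(Z)$ is as small as possible. Then enlarging $Z$ does not change $C(Z)$.

Only finitely many periodic rays land in $Z$. Choose a multiple $p$ of $q$ such that $F=f^p$ fixes them all. Let $Z'$ be the union of $Z$ and the grand orbits of the fixed points of $F$. Since $C(Z')=C(Z)$, finitely many vertices off $Z'$ separate all points of $C(Z)$ from $z$. Let $Y$ be the union of their forward orbits under $f$. This gives (b).

For a finite set $Y'\supset Y$ of vertices off $Z$, let $P(Y')$ be the $Y'$-piece containing $z$. It contains exactly those critical points of $g$ that are not in $C(Z)$. Since also $g^{-1}(Y')\supset Y$, the degree of $g:P(g^{-1}(Y'))\to P(Y')$ does not depend on $Y'$. Neither, therefore, does the degree $k$ of
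\[
F:P(F^{-1}(Y'))\to P(Y').
\]
This gives (a).

It remains to prove (c) at a fixed point $y\in U_1\setminus Z$. We may assume that at least two rays land at $y$, so that $y$ is a vertex off $Z$. Let $S$ be the sector at $y$ containing $z$, and put $Y'=Y\cup\{y\}$. Then $P(Y')=P_0\cap S$. As the degree is still $k$, the piece $P(F^{-1}(Y'))$ is the full preimage of $P_0\cap S$ in $P_1$. So near $y$ it coincides with $F^{-1}(S)$. It is also contained in $S$, because $y\in F^{-1}(Y')$. Thus the local homeomorphism $F$ preserves the sector $S$ at $y$. Since it preserves the cyclic order of the rays at $y$, it fixes each of them.
\end{proof}

In the situation of Lemma~\ref{l:piece}, put $D=d^p$ and $M=m^p$. Let $I_n$ be the set of angles of the rays contained in $P_n$, and let
\[
X=\bigcap\ol{U_n},\qquad E=\bigcap\ol{I_n}.
\]
Both intersections are decreasing. Hence $X\subset K$ is a continuum, $F(X)\subset X$ and $M(E)\subset E$. By (a), we have $I_{n+1}=I_1\cap M^{-1}(I_n)$, so an angle of $I_1$ fixed by $M$ lies in every $I_n$. Also by (a), every $U_n$ contains the critical points of $F|_{U_1}$, so the critical values of $F|_{U_1}$ lie in $X$.

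\begin{lemma}[Pigeonhole]\label{l:pigeon}
Suppose that we are given $k$ distinct angles of $I_1$ fixed by $M$. Then there are two consecutive ones, $s$ and $t$, such that:
\begin{itemize}
\item[(a)] Every angle of $E\cap[s,t]$ is fixed by $M$.
\item[(b)] $X$ does not meet the arc $\gamma_0$ of $\partial U_0$ that runs from $R^s$ to $R^t$.
\item[(c)] $R^s$ and $R^t$ land at the same point.
\end{itemize}
For $k=1$ it is understood that $s=t$, that $[s,t]$ is the circle cut open at $s$, and that $\gamma_0=\partial U_0$.
\end{lemma}

\begin{proof}
Each of the $k$ rays crosses each of $\partial U_1$ and $\partial U_0$ once, and so they cut both curves into $k$ arcs. The map $F:\partial U_1\to\partial U_0$ is an orientation preserving covering of degree $k$. It sends each arc over the corresponding arc, plus some number of full turns. These $k$ numbers add up to $k-1$, so one of them is zero. Thus, for some consecutive $s$ and $t$, the arc $\gamma_1\subset\partial U_1$ from $R^s$ to $R^t$ maps homeomorphically onto $\gamma_0$.

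(a) It follows that $M$ is a strictly increasing map from $\ol{I_1}\cap[s,t]$ into $[s,t]$. The orbit of an angle $\theta\in E\cap[s,t]$ is therefore monotone, and converges to a fixed angle. Since $M$ is expanding, the orbit must reach that angle. By injectivity, $\theta$ itself is fixed.

(b) A point $y\in X\cap\gamma_0$ would be a vertex of $Y$ lying on the boundary of every $P_n$. The two rays bounding these pieces at $y$ would have their angles in $E\cap[s,t]$. By (a), $y$ would be a fixed point, contrary to Lemma~\ref{l:piece}(b).

(c) We may assume $s\ne t$. Both rays land in $X$, so $B=X\cup R^s\cup R^t$ is closed, connected and unbounded, and $F(B)\subset B$. By (b), the points of $U_0$ near the open arc $\gamma_0$ lie in a single component $W$ of $U_0\setminus B$. This component is simply connected and contains no critical value of $F|_{U_1}$. Let $\varphi:W\to U_1$ be the inverse branch that carries $\gamma_0$ to $\gamma_1$.

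Describe points outside $K$ by their potential and angle. For small $\varepsilon$, the strips
\[
\Sigma_s=(0,1)\times(s,s+\varepsilon),\qquad \Sigma_t=(0,1)\times(t-\varepsilon,t)
\]
lie in $W$, and on them
\[
\varphi(\rho,s+u)=(\rho/D,\ s+u/D),\qquad
\varphi(\rho,t-u)=(\rho/D,\ t-u/D).
\]
The set $\varphi(W)$ is connected, lies in $U_0\setminus B$, and meets $W$. Hence $\varphi(W)\subset W$, and the iterates $\varphi^n$ form a bounded family on $W$.

In the B\"ottcher coordinate, orbits in $\Sigma_s$ tend to $e^{2\pi is}$ non-tangentially. By Lindel\"of's theorem, $\varphi^n$ converges on $\Sigma_s$ to the landing point of $R^s$. Likewise, it converges on $\Sigma_t$ to the landing point of $R^t$. By the identity theorem, any limit function of the family is a constant equal to both points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sep}]
Let $z=f^l(y)$ be periodic, and apply Lemma~\ref{l:piece} with $Z_0=Z$. Repelling fixed points are simple, so by Lemma~\ref{l:arg} there are $k$ distinct fixed points of $F$ in $U_1$. At each of them a fixed ray lands, by Theorem~\ref{t:land} and Lemma~\ref{l:piece}(c). Lemma~\ref{l:pigeon}(c) now forces $k=1$, and Lemma~\ref{l:pigeon}(b) gives $X\subset U_0$.

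The iterates of the inverse map $\varphi:U_0\to U_1$ converge to $z$ uniformly on $X$, by the Schwarz lemma. Since $F(X)\subset X$, we have $X\subset\varphi(X)$. Therefore $X=\{z\}$.

The components $V_n$ of $f^{-l}(U_n)$ containing $y$ are nested truncated pieces, cut out by vertices off $Z$. Their closures intersect in a continuum contained in $f^{-l}(z)$, that is, in $\{y\}$. So each $x\in K\setminus\{y\}$ lies outside some $\ol{V_n}$, and is separated from $y$ by a vertex off $Z$. A ray that does not land at $y$ accumulates at some such $x$, and then lies in the same sector as $x$.
\end{proof}

\section{From Polynomials to Portraits}\label{s:port}

\begin{definition}
A critical portrait $\Theta$ is \textbf{adapted} to a polynomial with connected Julia set if, for some exceptional set $Z$, the type of each vertex off $Z$ lies in a single $\Theta$-class.
\end{definition}

Since $Z$ is completely invariant, each such type then lies in a single cylinder of any given length. In this section and the next, $f$ has connected Julia set and all cycles repelling. Our goal here is:

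\begin{proposition}\label{p:adapt}
Some critical portrait is adapted to $f$. A critical portrait $\Theta$ is adapted to $f$ if and only if $\Lam(\Theta)=\lam(f)$, and in that case it has aperiodic kneading.
\end{proposition}

For $s,t\in\T$, write $s\approx t$ if there is an exceptional set $Z$ such that no vertex off $Z$ separates $R^s$ from $R^t$. By enlarging $Z$, we may always assume that the types of the vertices off $Z$ avoid any finitely many given angles. Hence $\approx$ is an equivalence relation, and \emph{$\Theta$ is adapted if and only if each $\Theta_i$ lies in a $\approx$-class}.

\begin{lemma}\label{l:rel}
\begin{itemize}
\item[(a)] Distinct $\approx$-classes are unlinked.
\item[(b)] The class of a rational angle is the type of its landing point.
\item[(c)] If $s\approx t$, then $m(s)\approx m(t)$.
\item[(d)] If $t\approx m^p(t)$ for some $p\ge1$, then $t$ is periodic.
\end{itemize}
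\end{lemma}

\begin{proof}
If $s\approx s'$, $t\approx t'$ and $s\not\approx t$, then some type has the two pairs in different holes. This proves (a). Part (b) follows from Proposition~\ref{p:sep}. Part (c) holds because, for each vertex $x$, every $f^{-1}(x)$-piece maps into one sector at $x$.

For (d), let $F=f^p$. If $t$ is rational, its landing point is fixed by $F$ according to (b), so $t$ is periodic. Suppose that $t$ is irrational, and let $Z$ witness $t\approx m^p(t)$. By Proposition~\ref{p:sep}, there is a finite set $Y\supset F(Y)$ of vertices off $Z$ that separate $R^t$ from every fixed point of $F$. The $Y$-piece $P$ containing $R^t$ also contains $F(R^t)$. So the $F^{-1}(Y)$-piece containing $R^t$ lies in $P$ and maps onto $P$. After truncation, Lemma~\ref{l:arg} gives a fixed point in $\ol P$, a contradiction.
\end{proof}

\begin{lemma}\label{l:exist}
There is a critical portrait adapted to $f$.
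\end{lemma}

\begin{proof}
Let $Z$ be the union of the critical grand orbits. Exhaust the vertices off $Z$ by increasing finite sets $Y_n$. For a critical value $v$, let $Q_n(v)$ be the $Y_n$-piece containing $v$.

Some ray $R_v$ lies in $Q_n(v)$ for all $n$. If $v$ is preperiodic, take a ray landing at $v$. Otherwise, take an angle $t$ in the closure of the set of angles of every $Q_n(v)$. It is irrational, since Proposition~\ref{p:sep} separates $v$ from every preperiodic point. The pieces are bounded by rational rays, so $R_v=R^t$ lies in all of them.

Put two critical points in the same group if no vertex off $Z$ separates them. For large $n$, distinct groups lie in distinct $f^{-1}(Y_n)$-pieces. Let the $i$-th group have total multiplicity $k_i-1$, and let $v$ be the image of one of its points. The piece containing this group maps onto $Q_n(v)$ with degree $k_i$, so it contains exactly $k_i$ preimages of $R_v$. As the pieces are nested, these rays do not depend on $n$. Let $\Theta_i$ be the set of their angles.

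The sets $\Theta_i$ come from distinct pieces, so they are pairwise unlinked, and $\sum(k_i-1)=d-1$. No vertex off $Z$ separates two rays of one $\Theta_i$. Thus we have an adapted critical portrait.
\end{proof}

\begin{lemma}\label{l:itin}
Let $\Theta$ be adapted to $f$. If $s,t\in\T$ have a one-sided itinerary in common, and this itinerary is eventually periodic, then $s\approx t$.
\end{lemma}

\begin{proof}
Let $Z$ witness that $\Theta$ is adapted, and let $x$ be a vertex off $Z$ whose type separates $s$ from $t$. For each initial word $w$ of the common itinerary, we have $s,t\in\ol{L_w}$, so $A(x)$ separates two points of $L_w$. Cylinders of equal length are unlinked, so $A(x)\subset L_w$. Thus the angles of $A(x)$ have the given itinerary.

Consequently, the orbit of $x$ reaches the landing point of a periodic ray whose itinerary belongs to a fixed finite list. The periodic angles with a given itinerary $uuu\ldots$, and with orbit avoiding $\Theta^\cup$, are permuted by $m^{|u|}$ preserving cyclic order. They therefore have a common period, and are finite in number. So all such vertices $x$ lie in finitely many grand orbits, which we add to $Z$.
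\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:adapt}]
Existence is Lemma~\ref{l:exist}. Let $\Theta$ be adapted. Lemmas~\ref{l:itin} and~\ref{l:rel}(b) give $\Lam(\Theta)\subset\lam(f)$.

For the opposite inclusion, let $y$ be preperiodic and let $(s,t)$ be a hole of $A(y)$, where $s=t$ is allowed. By Lemma~\ref{l:rel}, each $\Theta_i$ is either contained in $A(y)$ or unlinked with it. In neither case does it separate $s+\varepsilon$ from $t-\varepsilon$ for small $\varepsilon>0$. So $\itin^+(s)$ and $\itin^-(t)$ begin with the same symbol. Near $y$, the map $f$ sends consecutive rays to consecutive rays, so $(m(s),m(t))$ is a hole of $A(f(y))$. By induction, $\itin^+(s)=\itin^-(t)$. Hence $A(y)$ lies in one $\Lam(\Theta)$-class.

If some $\theta\in\Theta_i$ had a one-sided itinerary of period $p$, Lemma~\ref{l:itin} would give $\theta\approx m^p(\theta)$. By Lemma~\ref{l:rel}, $\Theta_i$ would lie in the type of a periodic point, and so would consist of periodic angles. But distinct periodic angles have distinct images. Thus $\Theta$ has aperiodic kneading.

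Conversely, suppose that $\Lam(\Theta)=\lam(f)$. Choose an exceptional set $Z$ containing the landing points of the rational angles in $\Theta^\cup$. If $x$ is a vertex off $Z$, each angle of $A(x)$ has a single itinerary. Since $A(x)$ is a $\Lam(\Theta)$-class, these itineraries agree, and $A(x)$ lies in one $\Theta$-class.
\end{proof}

\section{Wandering Classes}\label{s:wan}

This section proves the finiteness in Theorem~\ref{t:main}.

\begin{proposition}\label{p:fin}
Only finitely many critical portraits are adapted to $f$.
\end{proposition}

We need some bound on the size of a wandering polygon. The sharp bound is $d$ \cite{K02,BL}, but the following one is much easier.

\begin{lemma}\label{l:wan}
Let $\Theta$ be a critical portrait and $B\subset\T$ a finite set. Suppose that the sets $B_n=m^n(B)$, $n\ge0$, are pairwise unlinked and that each lies in a $\Theta$-class. Then $|B|\le d+1$.
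\end{lemma}

\begin{proof}
Assume $N=|B|\ge3$. The set $\Pi_n=\bigcup_{i=1}^n m^i(\Theta^\cup)$ has at most $(d-1)n$ points.

By Lemma~\ref{l:cyl}, the holes $(a,b)$ of $B_n$ correspond bijectively to the holes $(m(a),m(b))$ of $B_{n+1}$. If $(a,b)$ misses $\Theta^\cup$, then $m$ maps it onto the next hole and multiplies its length by $d$. Otherwise, the first point $\theta$ of $\Theta^\cup$ in $(a,b)$ lies on the boundary of the class containing $B_n$, so the next hole contains $m(\theta)$. The first alternative cannot hold forever. Hence there is $n_0$ such that, for $n\ge n_0$, every hole of $B_n$ meets $\Pi_n$.

The convex hulls of $B_{n_0},\dots,B_n$ are $\nu=n-n_0+1$ disjoint $N$-gons in the disk. Join each polygon to the complementary regions adjacent to it. The result is a tree with $\nu$ nodes of valence $N$, so it has at least $\nu(N-2)+2$ leaves. Each leaf is a region that meets the circle in a hole of one polygon. These holes are disjoint, and all of them meet $\Pi_n$. Therefore
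\[
(n-n_0+1)(N-2)\le(d-1)n .
\]
Letting $n\to\infty$ gives $N\le d+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fin}]
Fix an adapted portrait $\Theta$. A $\approx$-class that misses $\Theta^\cup$ is unlinked with every $\Theta_i$, and so lies in one $\Theta$-class.

Every $\approx$-class is finite. For rational angles this is Lemma~\ref{l:rel}(b). If $t$ is irrational, the classes $E_n$ of the angles $m^n(t)$ are pairwise distinct by Lemma~\ref{l:rel}(d). So they miss $\Theta^\cup$ for all $n\ge n_1$, say. They are pairwise unlinked and $m(E_n)\subset E_{n+1}$, so Lemma~\ref{l:wan} applies to every finite subset of $E_{n_1}$. Thus $E_{n_1}$ is finite, and so is $E_0\subset m^{-n_1}(E_{n_1})$.

Now let $\Theta'$ be any adapted portrait. Each $\Theta'_i$ lies in a $\approx$-class on which $m$ is not injective, and such a class must meet $\Theta^\cup$. So $\Theta'$ consists of subsets of one finite set, namely the union of the classes that meet $\Theta^\cup$.
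\end{proof}

\section{From Portraits to Polynomials}\label{s:imp}

We now drop the assumption on the cycles of $f$, and prove:

\begin{proposition}\label{p:rep}
If $\Theta$ has aperiodic kneading and $f\in\Imp(\Theta)$, then all cycles of $f$ are repelling.
\end{proposition}

The shift locus enters only through the next two lemmas.

\begin{lemma}\label{l:vis}
Let $h\in\vis$ have smooth rays $R^s$ and $R^t$ that land at $x$ and $y$.
\begin{itemize}
\item[(a)] If $x=y$, then $s$ and $t$ lie in one $\Theta(h)$-class.
\item[(b)] If $s$ and $t$ are periodic with the same $\Theta(h)$-itinerary, and $x$ and $y$ are repelling, then $x=y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the critical points and the radii that terminate at them. It cuts the plane into $d$ regions $W_j$. A smooth ray with angle in the class $L_j$ lies in $W_j$, and so does its landing point. This proves (a).

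The set $\bigcup_{n\ge1}h^n(\Gamma)$ is a locally finite union of closed tails of external radii. Its complement $V\ne\C$ is a simply connected domain that contains the Julia set and no critical value. Moreover, $h^{-1}(V)\subset V\setminus\Gamma$. So $h$ has $d$ inverse branches $V\to V$, each with image in one region. As $h^{-1}(V)$ is dense, there is exactly one branch for each region.

In case (b), the points $x$ and $y$ are therefore attracting fixed points of the same composition of branches. By the Schwarz lemma, $x=y$.
\end{proof}

\begin{lemma}\label{l:limit}
Let $\Theta$ be any critical portrait and $f\in\Imp(\Theta)$. Let $Z_0$ be an exceptional set containing the landing points of the rational angles in $\Theta^\cup$.
\begin{itemize}
\item[(a)] The type of each vertex off $Z_0$ lies in one $\Theta$-class. In particular, $\Theta$ is adapted to $f$.
\item[(b)] Two periodic rays that land outside $Z_0$ and have the same itinerary land together.
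\end{itemize}
\end{lemma}

\begin{proof}
Take $h_n\in\vis$ with $h_n\to f$ and $\Theta(h_n)\to\Theta$. Let $s,t\notin\Theta^\cup$. If they lie in one $\Theta$-class, they lie in one $\Theta(h_n)$-class for large $n$. If they do not, enclose them in compact subsets of their two classes, of total length greater than $1/d$. For large $n$ each subset lies in a $\Theta(h_n)$-class. These classes differ, because every class has length $1/d$. Thus, for large $n$, the angles $s$ and $t$ share a $\Theta(h_n)$-class if and only if they share a $\Theta$-class.

Rational rays that land outside $Z_0$ have orbits avoiding $\Theta^\cup$, and Theorem~\ref{t:stab} applies to them. In (a), the rays of $h_n$ with angles in the given type are smooth and land together for large $n$, so Lemma~\ref{l:vis}(a) applies. In (b), the two angles have finite orbits, and hence equal $\Theta(h_n)$-itineraries for large $n$. By Lemma~\ref{l:vis}(b), the continuations of the two landing points coincide. So do their limits.
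\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rep}]
Let $z$ be a periodic point. Apply Lemma~\ref{l:piece} with the set $Z_0$ of Lemma~\ref{l:limit}, and keep the notation of Section~\ref{s:puz}. If $k=1$, the Schwarz lemma for $F^{-1}:U_0\to U_1\subsetneq U_0$ shows that $z$ is repelling. We assume $k\ge2$ and derive a contradiction. All words $w$ below have length $p$.

\claim{Claim 1:} There are exactly $k$ words $w$ such that $L_w\cap M^{-1}(I_0)\subset I_1$.

\claim{Proof of Claim 1:} Let $x\in F^{-1}(Y)$. By Lemma~\ref{l:limit}(a), $A(x)$ lies in a cylinder $L_{w'}$. If $w'\ne w$, then $A(x)$ separates no two points of $L_w$. If $w'=w$, it separates no two points of $L_w\cap M^{-1}(I_0)$, because $M$ preserves cyclic order on $L_w$ and $A(F(x))$ separates no two points of $I_0$.

So the rays with angles in $L_w\cap M^{-1}(I_0)$ lie in a single $F^{-1}(Y)$-piece, and this set of angles is either contained in $I_1$ or disjoint from it. All but finitely many angles of $I_0$ have one $M$-preimage in each $L_w$, and $k$ preimages in $I_1$. The claim follows.

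\claim{Claim 2:} For each of these $k$ words, $L_w\cap I_1$ contains an angle fixed by $M$.

\claim{Proof of Claim 2:} Put $N_0=I_0$ and $N_{n+1}=L_w\cap M^{-1}(N_n)$. These open sets are non-empty by Lemma~\ref{l:cyl}. They decrease, because $N_1\subset I_1\subset N_0$. So $C=\bigcap\ol{N_n}$ is a non-empty compact subset of $\ol{I_1}$, and $M(C)\subset C$.

Each angle of $C$ has $www\ldots$ as a one-sided itinerary. Since $\Theta$ has aperiodic kneading, its orbit avoids $\Theta^\cup$. Hence $C\subset L_w$, and $M$ is injective on $C$.

It follows that $C$ is finite, by the argument of Douady's lemma. Namely, $M$ multiplies distances below $1/(2D)$ by $D$. By compactness and injectivity, there is $\delta\in(0,1/(2D)]$ such that points of $C$ at distance at least $1/(2D)$ have images at distance at least $\delta$. So any two distinct points of $C$ eventually become, and then stay, at least $\delta$ apart. This gives $|C|\le1/\delta$.

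Take a periodic angle $t\in C$. If $R^t$ lands in $Z_0$, then $t$ is fixed by Lemma~\ref{l:piece}(c). Otherwise, $R^t$ and $R^{M(t)}$ land together by Lemma~\ref{l:limit}(b). Their landing point is a fixed point of $F$ in $\ol{U_1}$, hence in $U_1$, and again $t$ is fixed by Lemma~\ref{l:piece}(c). Finally, the rays bounding $P_1$ are not fixed, by Lemma~\ref{l:piece}(b), so $t\in I_1$. This proves the claim.

\smallskip
Apply Lemma~\ref{l:pigeon} to the $k$ angles of Claim 2. We obtain $s\in L_w$ and $t\notin\ol{L_w}$ such that every angle of $E\cap[s,t]$ is fixed by $M$. Let $[\theta,\theta']$ be the component of $\T\setminus L_w$ that contains $t$. Then $s,\theta,t,\theta'$ are distinct and in this cyclic order.

Each cylinder of length $p$ lies in one of the two open arcs between $\theta$ and $\theta'$. So the type of a vertex in $F^{-n}(Y)$ has $\theta$ and $\theta'$ in one hole. It also has $s$ and $t$ in one hole, since $s,t\in I_n$. The two pairs are linked, so these holes are the same. Thus $\theta\in I_n$ for all $n$, and $\theta$ is fixed by $M$.

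But $\theta\in\partial L_w$, so some image of $\theta$ belongs to $\Theta^\cup$. That image is a periodic angle, and its one-sided itineraries are periodic. This contradicts aperiodic kneading.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:imp}]
By Lemma~\ref{l:limit}, $\Theta$ is adapted to $f$. If $\Theta$ has aperiodic kneading, then all cycles are repelling by Proposition~\ref{p:rep}, and $\lam(f)=\Lam(\Theta)$ by Proposition~\ref{p:adapt}. Conversely, if all cycles are repelling, then $\Theta$ has aperiodic kneading by Proposition~\ref{p:adapt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\lambda=\lam(f)$, where $f$ has connected Julia set and all cycles repelling. By Proposition~\ref{p:adapt}, the portraits with $\Lam(\Theta)=\lambda$ are the portraits adapted to $f$. There is at least one, and all of them have aperiodic kneading. By Proposition~\ref{p:fin} there are finitely many.

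Conversely, let $\Theta$ have aperiodic kneading. Theorem~\ref{t:gold} provides some $f\in\Imp(\Theta)$. By Theorem~\ref{t:imp}, all its cycles are repelling and $\lam(f)=\Lam(\Theta)$.
\end{proof}

\begin{thebibliography}{BFMOT}

\bibitem[BFH]{BFH} B. Bielefeld, Y. Fisher and J. H. Hubbard, \emph{The classification of critically preperiodic polynomials as dynamical systems}, J. Amer. Math. Soc. 5 (1992), 721--762.

\bibitem[BFMOT]{BFMOT} A. Blokh, R. Fokkink, J. Mayer, L. Oversteegen and E. Tymchatyn, \emph{Fixed point theorems for plane continua with applications}, Mem. Amer. Math. Soc. 224 (2013); arXiv:1004.0214.

\bibitem[BL]{BL} A. Blokh and G. Levin, \emph{An inequality for laminations, Julia sets and ``growing trees''}, Ergodic Theory Dynam. Systems 22 (2002), 63--97.

\bibitem[BOT]{BOT} A. Blokh, L. Oversteegen and V. Timorin, \emph{Cutpoints of invariant subcontinua of polynomial Julia sets}, arXiv:2010.00419.

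\bibitem[BH]{BH} B. Branner and J. H. Hubbard, \emph{The iteration of cubic polynomials. Part I: The global topology of parameter space}, Acta Math. 160 (1988), 143--206.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes I, II}, Publ. Math. d'Orsay, 1984--85.

\bibitem[F]{F} Y. Fisher, \emph{The classification of critically preperiodic polynomials}, Ph.D. thesis, Cornell University, 1989.

\bibitem[G]{G} L. R. Goldberg, \emph{On the multiplier of a repelling fixed point}, Invent. Math. 118 (1994), 85--108.

\bibitem[GM]{GM} L. R. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps. Part II: Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 51--98.

\bibitem[K97]{K97} J. Kiwi, \emph{Rational rays and critical portraits of complex polynomials}, Ph.D. thesis, Stony Brook IMS Preprint 1997/15; arXiv:math/9710212.

\bibitem[K01]{K01} J. Kiwi, \emph{Rational laminations of complex polynomials}, Contemp. Math. 269 (2001), 111--154.

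\bibitem[K02]{K02} J. Kiwi, \emph{Wandering orbit portraits}, Trans. Amer. Math. Soc. 354 (2002), 1473--1485.

\bibitem[K04]{K04} J. Kiwi, \emph{Real laminations and the topological dynamics of complex polynomials}, Adv. Math. 184 (2004), 207--267.

\bibitem[K05]{K05} J. Kiwi, \emph{Combinatorial continuity in complex polynomial dynamics}, Proc. London Math. Soc. 91 (2005), 215--248.

\bibitem[M]{M} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[S]{S} D. Schleicher, \emph{On fibers and local connectivity of compact sets in $\C$}, arXiv:math/9902154.

\end{thebibliography}

\end{document}
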